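# Every cardinal up to the continuum can be a convexity number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geschke and Kojman conjectured that closed subsets of $\mathbb R^n$ can never have more than $n$ different uncountable convexity numbers. This is known for $n\le 2$. We disprove it for every $n\ge3$. Compact subsets of $\mathbb R^3$ can have four different uncountable convexity numbers. In $\mathbb R^4$ it is consistent, with the continuum arbitrarily large, that every nonzero cardinal up to the continuum is the convexity number of a compact set.

## 1. Introduction

The *convexity number* $\gamma(S)$ of $S\subseteq\mathbb R^n$ is the least number of convex sets whose union is $S$. It is at most $\mathfrak c=2^{\aleph_0}$, and a circle attains this bound.

**Previous results.** For closed subsets of the line, the only uncountable convexity number is $\mathfrak c$. Geschke, Kojman, Kubiś and Schipperus [5] proved that a closed planar set with uncountable convexity number satisfies $\gamma(S)^+\ge\mathfrak c$, and that $\gamma(S)<\mathfrak c$ is consistent. So the plane allows two uncountable values and no more; see also [3].

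For $n>2$, Geschke and Kojman [4] realized $n-1$ different uncountable localization numbers simultaneously as convexity numbers in $\mathbb R^n$. They made the following conjecture.

> **Conjecture** [4]. $n$, but never more than $n$, different uncountable cardinals can occur simultaneously as convexity numbers of closed subsets of $\mathbb R^n$.

Geschke [2] later showed that, for $n\ge 2$, a closed subset of $\mathbb R^{n+1}$ can have an uncountable convexity number smaller than all those of closed subsets of $\mathbb R^n$. See [8] for a survey. To my knowledge, no model with more than $n$ uncountable values in $\mathbb R^n$ was known for any $n$.

**New results.**

**Theorem A.** *Assume GCH, and let $\lambda$ be a cardinal of uncountable cofinality. In a cardinal-preserving forcing extension, $\mathfrak c=\lambda$ and every cardinal $\kappa$ with $1\le\kappa\le\mathfrak c$ is the convexity number of a compact subset of $\mathbb R^4$.*

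Taking $\lambda=\aleph_\lambda$ gives continuum many different convexity numbers, which is the largest possible number.

**Theorem B.** *Assume CH, and let $\kappa_1\le\kappa_2\le\kappa_3\le\kappa_4$ be infinite cardinals with $\kappa_i^{\aleph_0}=\kappa_i$. In a cardinal-preserving forcing extension, $\mathfrak c=\kappa_4$ and each $\kappa_i$ is the convexity number of a compact subset of $\mathbb R^3$.*

Convexity numbers do not change under the inclusion $\mathbb R^4\subseteq\mathbb R^n$. Thus, if ZFC is consistent, **the conjectured upper bound is a theorem of ZFC exactly when $n\le2$.**

**Method.** The main idea comes from Steprāns's work on unions of rectifiable curves [12, Conditions 3.2 and 3.4]. He separates two geometric ideals by forcing with finite sets that carry a norm with two properties. A set of positive norm is not small in the first geometry. But any map from it into the second geometry has small image on a subset whose norm is lower by at most one.

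We take these properties as the definition of a norm. The two geometries will be given by sequences of finite graphs. Section 3 turns such sequences into compact sets in a fixed dimension. Section 4 constructs infinitely many graphs, each of large norm against all the others, using the probabilistic method of Erdős [1] and Nešetřil–Rödl [9].

The product forcing follows Goldstern–Shelah [6], and the use of generic branches as parameters is due to Kellner [7]. Our preservation lemma is related to the localization theorems for products in [10] and [11]. Apart from textbook facts, everything needed is proved below.

## 2. Small sets

All graphs have a finite initial segment of $\omega$ as vertex set, at least three vertices, and at least one edge. We write $|G|$ for the number of vertices. A set of vertices is *thick* if it has at least three elements and contains an edge. Otherwise it is *thin*. Every thick set contains a thick triple.

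For a sequence $\vec G=(G_n)_{n<\omega}$ of graphs, let $X(\vec G)=\prod_n V(G_n)$. Three points of $X(\vec G)$ form a *bad triple at level $n$* if they agree below $n$ and their values at $n$ form a thick set in $G_n$. A set $Y\subseteq X(\vec G)$ is *small* if it contains no bad triple. Equivalently,
$$\operatorname{succ}_Y(t)=\{x(|t|):t\subset x\in Y\}$$
is thin in $G_{|t|}$ for every finite sequence $t$.

Let $\ell(\vec G)$ be the least number of small sets covering $X(\vec G)$. The closure of a small set is small and has empty interior. Hence $\aleph_1\le\ell(\vec G)\le\mathfrak c$, by the Baire category theorem.

## 3. From graphs to compact sets

Let $e=(0,\dots,0,1)\in\mathbb R^d$. Given points $a_v\in\mathbb R^d$ for $v\in V(G)$, put
$$U(B)=\operatorname{conv}\{a_v:v\in B\}+[0,\infty)e .$$
These sets are closed. Call $G$ *$d$-realizable* if the points can be chosen so that:

* **(R1)** For each $v$ there is an affine function $\varphi_v$, with positive coefficient of the last coordinate, such that $\varphi_v(a_v)=0$ and $\varphi_v(a_w)>0$ for $w\ne v$.
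* **(R2)** For each thick triple $C$ there is a point $o_C\in\operatorname{conv}\{a_v:v\in C\}$ that lies in no $U(B)$ with $B$ thin.

**Lemma 1.** *Every graph is $4$-realizable. Complete graphs $K_m$ and stars $K_{1,m}$ are $3$-realizable.*

*Proof.* In $\mathbb R^4$ take $a_v=(v,v^2,v^3,v^4)$. Affine functions correspond to polynomials of degree at most $4$, and $(x-v)^4$ gives (R1).

Let $C=\{u,v,w\}$ with $uv$ an edge. The polynomial $(x-u)^2(x-v)^2$ shows that the midpoint $m$ of $a_u$ and $a_v$ belongs to $U(B)$ only if $u,v\in B$. The only thin such set is $\{u,v\}$. So for small $\theta>0$, the point $o_C=(1-\theta)m+\theta a_w$ avoids $U(B)$ for all other thin $B$. It also avoids $U(\{u,v\})$, because the affine function given by $(x-u)(x-v)$ vanishes on that set but not at $o_C$.

In $\mathbb R^3$ take $a_v=(v,v^2,0)$ and $\varphi_v(y)=y_2-2vy_1+v^2+y_3$. In a complete graph or a star, every thick triple $C$ contains a vertex $v$ that lies in no thin set of size at least $3$. In the plane $y_3=0$ and near $a_v$, the sets $U(B)$ with $B$ thin are therefore contained in finitely many segments. These cannot cover the corner at $a_v$ of the nondegenerate triangle spanned by $C$. ∎

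**Lemma 2.** *Let $G$ be $d$-realizable and $\delta>0$. Let $D\subseteq \mathbb R^d$ be a closed ball with centre $x$, and let $W$ be a compact set, possibly empty, with $x\notin\operatorname{conv}W$. There are disjoint closed balls $D_v\subseteq D$ $(v\in V(G))$, with centres $x_v$ and radii less than $\delta$, and a finite union $O\subseteq D$ of open cubes, such that:*

1. $x_v\notin\operatorname{conv}(W\cup\bigcup_{w\ne v}D_w)$ *for each $v$;*
2. $O\cap\operatorname{conv}(W\cup\bigcup_{v\in B}D_v)=\emptyset$ *for each thin $B$;*
3. *if $C$ is a thick triple and $y_v\in D_v$ for $v\in C$, then $\operatorname{conv}\{y_v:v\in C\}$ meets $O$.*

*Proof.* We may assume that $W$ is convex and nonempty. Choose coordinates $y=(y',y_d)$ with $x=0$ and $W\subseteq\{y_d>0\}$. There are $c,M>0$ such that $y_d\ge c$ and $|y'|\le My_d$ on $W$. Put
$$\Phi(y',y_d)=(\varepsilon y',\varepsilon^2y_d),\qquad W_\varepsilon=\Phi^{-1}[W].$$
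Every $w\in W_\varepsilon$ satisfies $w_d\ge c/\varepsilon^2$ and $|w'|\le M\varepsilon w_d$. So for small $\varepsilon$, every $\varphi_v$ is positive on $W_\varepsilon$, and
$$a_v\notin\operatorname{conv}(W_\varepsilon\cup\{a_u:u\neq v\}).$$

We claim that for small $\varepsilon$ we also have $o_C\notin\operatorname{conv}(W_\varepsilon\cup\{a_v:v\in B\})$ for all thick triples $C$ and thin sets $B$. We may assume $B\neq\emptyset$. Suppose that $o_C=(1-\theta)a+\theta w$, where $a\in\operatorname{conv}\{a_v:v\in B\}$, $w\in W_\varepsilon$ and $0\le\theta\le1$. The last coordinate shows that $\theta w_d$ is bounded independently of $\varepsilon$. Hence $\theta=O(\varepsilon^2)$ and $|\theta w'|=O(\varepsilon)$. Thus $o_C$ is within $O(\varepsilon)$ of $a+\theta w_de\in U(B)$. For small $\varepsilon$ this contradicts (R2).

Fix $\varepsilon$ so small that, in addition, all the points $x_v=\Phi(a_v)$ and $\Phi(o_C)$ are interior to $D$. By compactness, (1) and (2) hold for all sufficiently small balls around the $x_v$ and open cubes around the $\Phi(o_C)$. Fix the cubes, and then shrink the balls until (3) holds. ∎

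**Proposition 3.** *If every $G_n$ is $d$-realizable, there is a compact $S\subseteq\mathbb R^d$ with $\gamma(S)=\ell(\vec G)$.*

*Proof.* We define $D_t,W_t,O_t$ for $t\in\bigcup_n\prod_{m<n}V(G_m)$. Start with the unit ball $D_\emptyset$ and $W_\emptyset=\emptyset$. Apply Lemma 2 to $G_{|t|}$, $D_t$, $W_t$ and $\delta=2^{-|t|}$, obtaining balls $D_{t^\frown v}$ and a set $O_t$. Put
$$W_{t^\frown v}=W_t\cup\bigcup_{w\ne v}D_{t^\frown w}.$$
By (1), the recursion can continue.

For $z\in X(\vec G)$, let $x_z$ be the point of $\bigcap_nD_{z\restriction n}$. Note that $x_z\in W_t$ whenever $t\not\subset z$. Define
$$S=D_\emptyset\setminus\bigcup_tO_t,\qquad \Omega=\{x_z:z\in X(\vec G)\}=\bigcap_n\bigcup_{|t|=n}D_t .$$

If $Y$ is small, then (2), applied with $B=\operatorname{succ}_Y(t)$ for each $t$, gives $\operatorname{conv}\{x_z:z\in Y\}\subseteq S$. Thus $\Omega\subseteq S$, and $\Omega$ is covered by $\ell(\vec G)$ convex subsets of $S$. Conversely, if $Q\subseteq S$ is convex, then $\{z:x_z\in Q\}$ is small by (3). Hence $\gamma(S)\ge\ell(\vec G)$.

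Each point of $S\setminus\Omega$ lies in an open ball that meets only finitely many $O_t$. The complement of an open cube is a finite union of half-spaces, so the intersection of $S$ with this ball is a finite union of convex sets. Countably many such balls cover $S\setminus\Omega$. Therefore $\gamma(S)\le\ell(\vec G)+\aleph_0=\ell(\vec G)$. ∎

## 4. Norms

Let $\mathcal G$ be a class of graphs. For a nonempty set $B$ of vertices of a graph $G$, define by recursion:

* $\|B\|_{\mathcal G}\ge0$ always holds.
* $\|B\|_{\mathcal G}\ge k+1$ holds if $B$ is thick and, for every sequence $\vec H$ of members of $\mathcal G$ and every $F:B\to X(\vec H)$, there is a nonempty $B'\subseteq B$ such that $\|B'\|_{\mathcal G}\ge k$ and $F[B']$ is small.

By induction, "$\ge k+1$" implies "$\ge k$", so this defines a value in $\omega\cup\{\infty\}$. Also by induction, the norm does not decrease when we add vertices or edges to $B$, or replace $\mathcal G$ by a subclass. Write $\|G\|_{\mathcal G}$ for $\|V(G)\|_{\mathcal G}$. Note that $\|G\|_\emptyset=\infty$.

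An *$r$-coloured map* on a set $V$ is a pair $F:V\to\omega^\omega$, $\chi:\omega^{<\omega}\to r$. Call $B\subseteq V$ *tame* if, whenever $|\operatorname{succ}_{F[B]}(t)|\ge3$, the colour $\chi(t^\frown v)$ is the same for all $v\in\operatorname{succ}_{F[B]}(t)$.

We will use the following observation.

> (∗) Suppose $F$ maps $V$ into $X(\vec H)$, and each set $\operatorname{succ}_{F[V]}(t)$ can be properly $r$-coloured in $H_{|t|}$. Let $\chi$ record these colourings. Then every tame set has small image.

**Lemma 4.** *For all $h,r\ge1$ there is $R=R(h,r)$ such that every $r$-coloured map on an $R$-element set has a tame $h$-element subset.*

*Proof.* Colour a triple red if its images agree below some $n$ and take three different values at $n$. Colour it blue otherwise. For large $R$, Ramsey's theorem gives a homogeneous set of size $rh+3$. A blue set is tame. In a red set, the images of all pairs split at the same node $t$, since this holds for any two pairs with a common point. Choose $h$ points whose successors of $t$ have the same colour. ∎

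**Lemma 5.** *Let $\mathcal C_3$ be the class of $3$-colourable graphs. As $m\to\infty$, both $\|K_m\|_{\mathcal C_3}$ and $\|K_{1,m}\|_{\{K_3\}}$ tend to infinity.*

*Proof.* If $\|K_h\|_{\mathcal C_3}\ge k$, then Lemma 4 and (∗) give $\|K_m\|_{\mathcal C_3}\ge k+1$ for $m\ge R(h,3)$.

Suppose $\|K_{1,h}\|_{\{K_3\}}\ge k$ and $m\ge R(2h,3)$. Let $F:V(K_{1,m})\to3^\omega$, and let $x$ be the image of the centre. By Lemma 4 and (∗), there is a set $L$ of $2h$ leaves such that $|\operatorname{succ}_{F[L]}(t)|\le2$ for all $t$.

Adding $x$ to $F[L]$ creates at most one node $t$ with three successors, namely the node where $x$ leaves the tree of $F[L]$. If this happens, one of the two old successors of $t$ lies below the images of at most $h$ members of $L$. Discard those members. In either case, the centre and at least $h$ leaves together have small image. Hence $\|K_{1,m}\|_{\{K_3\}}\ge k+1$. ∎

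Let $\mathcal G(r,N)$ be the class of graphs in which every set of at most $N$ vertices can be properly $r$-coloured.

**Lemma 6.** *For all $r,g\ge3$ and all $k$, there is a graph $G$ with no cycle of length at most $g$ such that $\|G\|_{\mathcal G(r,|G|)}\ge k$.*

*Proof.* We use induction on $k$. For $k=0$, take a path on three vertices. Suppose $H$ works for $k$, and put $h=|H|$. We will find a graph $G$ on $N\ge h$ vertices, with no cycle of length at most $g$, such that every $r$-coloured map on $V(G)$ has a tame set carrying a copy of $H$. Since $\mathcal G(r,N)\subseteq\mathcal G(r,h)$, observation (∗) then shows that $G$ works for $k+1$.

*Counting the families of tame sets.* Given an $r$-coloured map on $N$ points, form the finite rooted tree whose vertices are the points in the range of $F$ and the nodes at which this range splits. It has fewer than $2N$ vertices. Colour the edge from a node $t$ to its child $w$ by $\chi(w\restriction(|t|+1))$. The family of tame sets is determined by this coloured tree and the map from the $N$ points to its leaves. So the number of possible families is at most
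$$(2N)^{2N}r^{2N}(2N)^N=e^{O(N\log N)}.$$
By Lemma 4 and double counting, for $N\ge R=R(h,r)$ each family contains at least the fraction $\delta=\binom Rh^{-1}$ of all $h$-sets.

*A random choice.* Choose $h$-sets $e_1,\dots,e_m$ independently and uniformly, where $m=\lceil N^{1+1/(2g)}\rceil$. For a fixed family, Chernoff's inequality bounds the probability that fewer than $\delta m/2$ of the $e_j$ belong to it by $e^{-\delta m/8}$. So with probability tending to $1$ as $N\to\infty$, every family contains $e_j$ for at least $\delta m/2$ indices $j$.

Consider the bipartite incidence graph between the $N$ points and the $m$ indices. A given pair of points lies in $e_j$ with probability at most $(h/N)^2$. So the expected number of cycles of length at most $2g$ in the incidence graph is at most
$$\sum_{l=2}^g(Nm)^l(h/N)^{2l}=O(N^{1/2}).$$
With probability tending to $1$, there are fewer than $N$ such cycles.

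Fix $N$ with $N<\delta m/2$ and an outcome with both properties. Delete one index from each of these short cycles. Every family of tame sets still contains a surviving $e_j$. Put a copy of $H$ on each surviving $e_j$, and let $G$ be the graph on the $N$ points with all these edges.

Two copies share at most one vertex. A cycle of $G$ of length at most $g$ cannot lie in one copy. Dividing it into maximal paths within single copies would therefore give a closed walk without backtracking, of length at most $2g$, in the remaining incidence graph. This is impossible. ∎

**Corollary 7.** *There are graphs $G_s$ $(s\in2^{<\omega})$ such that $\|G_s\|_{\{G_u:u\ne s\}}\ge|s|$ for every $s$.*

*Proof.* Enumerate $2^{<\omega}$ as $s_0,s_1,\dots$. Obtain $G_{s_j}$ from Lemma 6 with $k=|s_j|$ and
$$r=g=r_j:=3+\sum_{l<j}|G_{s_l}|.$$
Every earlier graph is $r_j$-colourable. In every later graph, a set of at most $|G_{s_j}|$ vertices induces a forest. So all the other graphs belong to $\mathcal G(r_j,|G_{s_j}|)$. ∎

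## 5. The forcing

Assume CH in the ground model. Fix a set $\Lambda$ and pairwise disjoint sets $J_\eta$ $(\eta\in\Lambda)$, which may be empty and are disjoint from $\Lambda$. Whenever $J_\eta\neq\emptyset$, fix graphs $G^\eta_u$ and classes $\mathcal G^\eta_u$ such that
$$\|G^\eta_u\|_{\mathcal G^\eta_u}\ge|u|\qquad(u\in2^{<\omega}).$$
For $b\in2^\omega$, write $\vec G^\eta_b=(G^\eta_{b\restriction n})_{n<\omega}$. The forcing will add a branch $z_\eta\in2^\omega$ for each $\eta$, and a point $z_\alpha\in X(\vec G^\eta_{z_\eta})$ for each $\alpha\in J_\eta$.

Let $I=\Lambda\cup\bigcup_\eta J_\eta$. For $i\in\{\eta\}\cup J_\eta$, put $i^*=\eta$. A subset of $I$ is *closed* if it is closed under $i\mapsto i^*$.

A *cell* is a pair $c=(i,u)\in I\times2^{<\omega}$. It has a finite set $V_c$ of values, with a norm on the nonempty subsets of $V_c$:

* If $i\in\Lambda$, then $V_c=\{0,1\}$. The full set has norm $\infty$, and singletons have norm $0$.
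* If $i\in J_\eta$, then $V_c=V(G^\eta_u)$, with the norm $\|\cdot\|_{\mathcal G^\eta_u}$.

Suppose $p$ assigns a nonempty set $p(c)\subseteq V_c$ to each cell. For $\eta\in\Lambda$, put
$$T^p_\eta=\{u\in2^{<\omega}:u(m)\in p(\eta,u\restriction m)\text{ for all }m<|u|\}.$$
The cell $(i,u)$ is *live in $p$* if $u\in T^p_{i^*}$. We call $p$ a *condition* if:

* **(P1)** There is a countable closed $E\subseteq I$, called a *support* of $p$, such that $p(i,u)=V_{(i,u)}$ whenever $i\notin E$.
* **(P2)** For all $i\in I$, $u\in T^p_{i^*}$ and $k<\omega$, there is $s\supseteq u$ in $T^p_{i^*}$ with $\|p(i,s)\|\ge k$.

Requirement (P2) is automatic outside a support, and it makes each $T^p_\eta$ perfect. Its witnesses $s$ can be taken arbitrarily long. In particular, *shrinking finitely many cells of a condition to nonempty subsets gives a condition.*

Let $\mathbb P$ be the set of conditions. Put $q\le p$ if $q(c)\subseteq p(c)$ for every cell $c$ live in $q$. This implies $T^q_\eta\subseteq T^p_\eta$, so $\le$ is transitive. Write $q\subseteq p$ if $q(c)\subseteq p(c)$ for all cells.

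Let $F\subseteq I$ be finite and closed. An *$(F,n)$-possibility* for $p$ is a family $\sigma=(\sigma_i)_{i\in F}$ of sequences of length $n$ such that
$$\sigma_i(m)\in p(i,\sigma_{i^*}\restriction m)\qquad(i\in F,\ m<n).$$
Obtain $p\wedge\sigma$ by shrinking each of these cells to $\{\sigma_i(m)\}$. If $q\le p$, then each possibility $\sigma$ for $q$ is one for $p$, and $q\wedge\sigma\le p\wedge\sigma$. So the finitely many conditions $p\wedge\sigma$ are predense below $p$.

Consequently a generic filter $\Gamma$ determines reals $z_i$ $(i\in I)$ with the following property: for $p\in\Gamma$, the family $\sigma=(z_i\restriction n)_{i\in F}$ is a possibility for $p$, and $p\wedge\sigma\in\Gamma$.

**Lemma 8.** *Given $p,F,n$ and a dense open set $D$, there is a condition $q\subseteq p$ that agrees with $p$ on $F\times2^{<n}$ and satisfies $q\wedge\sigma\in D$ for every $(F,n)$-possibility $\sigma$.*

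*Proof.* It suffices to handle one $\sigma$, since we can then treat the finitely many possibilities in turn. Take $r\le p\wedge\sigma$ in $D$. Put $q(c)=r(c)$ if $c$ is live in $r$ and $c\notin F\times2^{<n}$. Otherwise put $q(c)=p(c)$. Then $q\subseteq p$, and (P1) holds.

If $\eta\notin F$, then $T^q_\eta=T^r_\eta$, and $q$ agrees with $r$ on the live cells $(i,u)$ with $i^*=\eta$. If $\eta\in F$, the same is true above $\sigma_\eta$, while above every other node of length $n$ the values of $q$ are those of $p$. So (P2) holds. Finally, $q\wedge\sigma$ and $r$ have the same live cells and agree on them. Hence $q\wedge\sigma\le r$. ∎

For a condition $q$ with a specified support $E$, consider the compact space
$$Y(q)=\prod_{c\in E\times2^{<\omega}}q(c).$$
Each $y\in Y(q)$ determines reals $z_i^y$ $(i\in E)$ by the recursion $z_i^y(m)=y(i,z^y_{i^*}\restriction m)$. In the extension, say that $y$ *represents the generic* if $z^y_i=z_i$ for all $i\in E$. If $q\in\Gamma$, one such point of $Y(q)$ is
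$$\bar y(i,u)=\begin{cases}z_i(|u|)&\text{if }u\subset z_{i^*},\\ \min q(i,u)&\text{otherwise.}\end{cases}\tag{1}$$

**Lemma 9.** *The forcing $\mathbb P$ is proper and $\aleph_2$-c.c., so it preserves cardinals. If $p\Vdash\tau\in\omega^\omega$, there are $q\le p$, a support $E$ of $q$, and a continuous $f:Y(q)\to\omega^\omega$ such that $q$ forces $f(y)=\tau$ for every $y\in Y(q)$ representing the generic.*

*Proof.* Let $D_j$ $(j<\omega)$ be dense open sets. We construct conditions $p=p_0\supseteq p_1\supseteq\cdots$, increasing finite closed sets $F_j$, and increasing integers $n_j$. By bookkeeping, we arrange that $E=\bigcup_jF_j$ is a support of every $p_j$.

Given $p_j$ and $F_j$, choose $n_j$ so large that (P2) for $p_j$, with $k=j$, has a witness of length less than $n_j$ whenever $i\in F_j$ and $|u|\le j$. Obtain $p_{j+1}$ by applying Lemma 8 to $p_j,F_j,n_j,D_j$.

Put $q(c)=\bigcap_jp_j(c)$. Then $q$ agrees with $p_j$ on $F_j\times2^{<n_j}$, so all the chosen witnesses survive. Hence $q$ is a condition. Moreover, $q\wedge\sigma\in D_j$ for each $(F_j,n_j)$-possibility $\sigma$.

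For properness, let the $D_j$ list the dense open sets in a countable elementary submodel $M$ containing $p$ and $\mathbb P$, and perform each individual step in $M$. The conditions $p_{j+1}\wedge\sigma$ lie in $D_j\cap M$ and are predense below $q$. So $q$ is $M$-generic.

To read $\tau$, let $D_j$ consist of the conditions that decide $\tau(j)$ or are incompatible with $p$. Let $f(y)(j)$ be the value decided by $q\wedge(z_i^y\restriction n_j)_{i\in F_j}$.

Finally, by CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two that agree on all cells indexed by the intersection of their supports. Since supports are closed, their cellwise intersection is a condition below both. ∎

The support $E$ in Lemma 9 can be enlarged to any countable closed set. Counting the triples $(q,E,f)$ shows that, for infinite $I$, the continuum of the extension is at most the ground-model cardinal $|I|^{\aleph_0}$.

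## 6. Computing the covering numbers

**Proposition 10.** *Let $\xi\in A\subseteq\Lambda$, and let $\kappa=\kappa^{\aleph_0}$ be infinite. Suppose that*
$$|J_\xi|=|\{i\in I:i^*\in A\}|=\kappa,$$
*and that*
$$G^\xi_u\in\mathcal G^\eta_s\quad\text{whenever }\eta\in\Lambda\setminus A,\ J_\eta\ne\emptyset\text{ and }u\ne s.\tag{2}$$
*Then $\mathbb P$ forces $\ell(\vec G^\xi_{z_\xi})=\kappa$.*

We keep these hypotheses throughout the section. Call $(i,u)$ an *$A$-cell* if $i^*\in A$.

### The lower bound

We know that $\ell\ge\aleph_1$. Suppose $\aleph_1\le\mu<\kappa$, and $p$ forces that small sets $\dot Y_\beta$ $(\beta<\mu)$ cover $X(\vec G^\xi_{z_\xi})$. For each $\beta$ and $t\in\omega^{<\omega}$, choose a maximal antichain below $p$ deciding the finite set $\operatorname{succ}_{\dot Y_\beta}(t)$. By the chain condition, these antichains have at most $\mu$ members in total. Choose supports for all their members, and take $\alpha\in J_\xi$ outside these supports.

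Take $q\le p$ and $\beta$ with $q\Vdash z_\alpha\in\dot Y_\beta$. By (P2), there is $u\in T^q_\xi$ such that $q(\alpha,u)$ is thick. By shrinking the cells $(\xi,u\restriction m)$ and $(\alpha,u\restriction m)$ for $m<|u|$, we may assume that $q$ forces $u\subset z_\xi$ and $z_\alpha\restriction|u|=t$ for some $t$.

Choose $r\le q$ below a member $a$ of the antichain for $(\beta,t)$. Say $a\Vdash\operatorname{succ}_{\dot Y_\beta}(t)=W$. Then $W$ is thin in $G^\xi_u$, so there is $v\in q(\alpha,u)\setminus W$.

Obtain $r'$ from $r$ by resetting the cell $(\alpha,u)$ to $\{v\}$. This is a condition with the same trees as $r$, and $r'\le q$. Also $r'\le a$, because $a(\alpha,u)$ is the full set. So $r'$ forces $t^\frown v\subset z_\alpha\in\dot Y_\beta$ and $v\notin\operatorname{succ}_{\dot Y_\beta}(t)$, a contradiction.

### The preservation lemma

**Lemma 11.** *Let $q$ have support $E\ni\xi$. Let $f:Y(q)\to\omega^\omega$ be continuous, with $f(y)\in X(\vec G^\xi_{z^y_\xi})$ for all $y$. There is a condition $q'\subseteq q$ with support $E$ such that, for every $y\in Y(q')$, the set*
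$$Z_y=\{f(y'):y'\in Y(q')\text{ agrees with }y\text{ on all }A\text{-cells}\}$$
*is small in $X(\vec G^\xi_{z^y_\xi})$.*

*Proof.* We consider only cells in $E\times2^{<\omega}$. List them so that each occurs infinitely often. We construct conditions $q=q_0\supseteq q_1\supseteq\cdots$, distinct cells $c_0,c_1,\dots$, and integers $0=k_0<k_1<\cdots$. Stage $j$ shrinks finitely many cells and *freezes* $c_j$, which is never changed again.

Write $Y(q_j)=\Sigma_j\times R_j$, where $\Sigma_j=\prod_{l<j}q_j(c_l)$ is finite and $R_j$ is the product over the other cells. We maintain two properties.

* **(I$_j$)** For $\sigma\in\Sigma_j$, the sequence $t_\sigma=f(\sigma,w)\restriction k_j$ does not depend on $w\in R_j$. If $t_\sigma=t_{\sigma'}$, then $f(\sigma,w)=f(\sigma',w)$ for all $w\in R_j$.
* **(II$_j$)** Suppose $c_j$ is not an $A$-cell, and $y^0,y^1,y^2\in Y(q_{j+1})$ extend the same $\sigma\in\Sigma_j$. Then their $f$-images do not form a bad triple for $\vec G^\xi_{z_\xi^{y^0}}$ at any level below $k_{j+1}$.

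Property (I$_0$) is trivial. At stage $j$, let $(i,u)$ be the $j$th listed cell and put $\eta=i^*$. If $u\notin T^{q_j}_\eta$, replace $u$ by the empty sequence. Below, trees and cell values refer to the current condition.

*Step 1: leave the tree of $\xi$.* Do this step only if $\eta\notin A$. Fix $w_0\in R_j$. There are finitely many branches $z_\xi^{(\sigma,w_0)}$ with $\sigma\in\Sigma_j$. Since $T_\eta$ is perfect, we can extend $u$ within $T_\eta$ so that it lies on none of them. Shrink each unfrozen cell $(\xi,u')$ with $|u'|<|u|$ to its value in $w_0$. Now every node of $T_\xi$ of length $|u|$ lies on one of those branches, so $u\notin T_\xi$. The tree $T_\eta$ is unchanged, since $\eta\neq\xi$.

*Step 2: choose the cell.* By (P2), choose $s\supseteq u$ in $T_\eta$ such that $c_j=(i,s)$ is unfrozen and its value $B$ has norm at least $j+|\Sigma_j|$. Shrink each unfrozen cell $(\eta,s\restriction m)$ with $m<|s|$ to $\{s(m)\}$. Every cell on this path is now frozen or a singleton, so $s$ stays in $T_\eta$ at all later stages.

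*Step 3: separate the functions.* Let $R$ be the product over the unfrozen cells other than $c_j$. For $\rho\in\Sigma_j\times B$, let $f_\rho=f(\rho,\cdot)$ on $R$. On any nonempty open set, two continuous functions either agree everywhere, or differ everywhere on some nonempty open subset. So, by shrinking finitely many cells, we can arrange that any two of the $f_\rho$ agree everywhere or nowhere on $R$. Fix a point $w$ of the resulting $R$.

*Step 4: use the norm.* Suppose $\eta\notin A$ and $i\in J_\eta$. For $\sigma\in\Sigma_j$, the branch $b_\sigma=z_\xi^{(\sigma,v,w)}$ does not depend on $v\in B$. By Step 1, it does not pass through $s$. So by (2), all the graphs in $\vec G^\xi_{b_\sigma}$ belong to $\mathcal G^\eta_s$. Apply the definition of the norm successively to the $|\Sigma_j|$ maps $v\mapsto f_{(\sigma,v)}(w)$. This gives $B'\subseteq B$ of norm at least $j$ such that
$$\{f_{(\sigma,v)}(w):v\in B'\}\text{ is small in }X(\vec G^\xi_{b_\sigma})\text{ for every }\sigma\in\Sigma_j.\tag{3}$$
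In all other cases put $B'=B$. If $\eta\notin A$ and $i=\eta$, then (3) still holds, because $|B'|\le2$. Shrink $c_j$ to $B'$ and freeze it.

*Step 5: decide initial segments.* Choose $k_{j+1}>k_j$ such that any two distinct values $f_\rho(w)$ differ below $k_{j+1}$. By continuity, we can shrink finitely many cells of $R$ to their values in $w$ so that, for each $\rho$, both $f_\rho(\cdot)\restriction k_{j+1}$ and $z_\xi^{(\rho,\cdot)}\restriction k_{j+1}$ are constant. Let $q_{j+1}$ be the result. Step 3 gives (I$_{j+1}$), and (3) gives (II$_j$).

Put $q'(c)=\bigcap_jq_j(c)$. If $i\in E$ and $u\in T^{q'}_{i^*}$, then $(i,u)$ is listed at arbitrarily large stages $j$. Each such stage provides $s\supseteq u$ in $T^{q'}_{i^*}$ with $\|q'(i,s)\|\ge j$. So $q'$ is a condition.

Suppose that $y^0,y^1,y^2\in Y(q')$ agree on the $A$-cells, and that their images form a bad triple at level $n$. Choose $j$ with $k_j\le n<k_{j+1}$, and write $y^a=(\sigma^a,w^a)\in\Sigma_j\times R_j$.

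The three sequences $t_{\sigma^a}$ are equal. By (I$_j$), replacing $y^a$ with $(\sigma^0,w^a)$ does not change its image. The new points still lie in $Y(q')$ and agree on the $A$-cells. Their images differ below $k_{j+1}$, so by (I$_{j+1}$) their values at $c_j$ differ. Thus $c_j$ is not an $A$-cell. This contradicts (II$_j$). ∎

### The upper bound

Suppose $p\Vdash\tau\in X(\vec G^\xi_{z_\xi})$. Take $q,E,f$ from Lemma 9, with $\xi\in E$. Whenever $f(y)(n)$ is not a vertex of $G^\xi_{z^y_\xi\restriction n}$, replace it by $0$. This keeps $f$ continuous and does not affect the reading of $\tau$.

Now take $q'$ from Lemma 11. The conclusion of that lemma is a $\mathbf\Pi^1_1$ statement, so it remains true in the extension. Let $\bar y$ be defined from $q'$ by (1). Then $q'$ forces that $Z_{\bar y}$ is small in $X(\vec G^\xi_{z_\xi})$ and contains $\tau=f(\bar y)$. By density, the small sets arising in this way cover $X(\vec G^\xi_{z_\xi})$.

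It remains to count these sets. In the ground model, enumerate $E\times2^{<\omega}$ as $(d_m)_{m<\omega}$. The set $Z_{\bar y}$ uses $\bar y$ only on the $A$-cells. It is therefore determined by the generic reals together with the following ground-model data:

* the sequence of finite sets $(q'(d_m))_{m<\omega}$;
* a code for $f$ as a continuous function on $\prod_mq'(d_m)$;
* the partial function $m\mapsto d_m$, restricted to those $m$ for which $d_m$ is an $A$-cell.

Computed in the ground model, there are at most $2^{\aleph_0}\cdot\kappa^{\aleph_0}=\kappa$ such data. This proves Proposition 10. ∎

## 7. Proofs of the theorems

**Proof of Theorem A.** Let $\Lambda$ be the set of cardinals $\kappa\le\lambda$ of uncountable cofinality, and let $|J_\kappa|=\kappa$. By GCH, $\kappa^{\aleph_0}=\kappa$ for each $\kappa\in\Lambda$. Using Corollary 7, put
$$G^\kappa_s=G_s,\qquad \mathcal G^\kappa_s=\{G_u:u\ne s\}.$$

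For $\kappa\in\Lambda$, Proposition 10 applies with $\xi=\kappa$ and $A=\{\mu\in\Lambda:\mu\le\kappa\}$. So $\ell(\vec G^\kappa_{z_\kappa})=\kappa$ in the extension. Lemma 1 and Proposition 3, applied there, give a compact $S_\kappa\subseteq\mathbb R^4$ with $\gamma(S_\kappa)=\kappa$. In particular $\mathfrak c\ge\lambda$. Since $|I|^{\aleph_0}=\lambda$ in the ground model, $\mathfrak c=\lambda$.

Every other uncountable cardinal $\kappa\le\lambda$ is the supremum of a sequence of cardinals $\kappa_n\in\Lambda$. Place similar copies of the $S_{\kappa_n}$ in disjoint closed balls converging to a point outside all of them, and add that point. The result is compact. Each of its nonempty convex subsets lies in one copy or consists of the added point. So its convexity number is $\sum_n\kappa_n=\kappa$.

Finite sets and a convergent sequence with its limit realize the nonzero countable cardinals. ∎

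**Proof of Theorem B.** Let $\Lambda$ have size $\kappa_4$ and contain $1,2,3$. Let $|J_\eta|=\kappa_\eta$ for $\eta=1,2,3$, and let all other $J_\eta$ be empty. By Lemma 5, we can choose $m(n)\ge3$ so large that the following graphs have the required norms.

| $\eta$ | $G^\eta_u$ for $u\in 2^n$ | $\mathcal G^\eta_u$ |
|---|---|---|
| 1 | $K_3$ | $\emptyset$ |
| 2 | $K_{1,m(n)}$ | $\{K_3\}$ |
| 3 | $K_{m(n)}$ | $\mathcal C_3$ |

The graphs in each row belong to the classes in all later rows. So for $\xi=1,2,3$, Proposition 10 applies with $A=\{1,\dots,\xi\}$. It gives $\ell(\vec G^\xi_{z_\xi})=\kappa_\xi$ in the extension. All these graphs are $3$-realizable by Lemma 1. Proposition 3 therefore gives compact subsets of $\mathbb R^3$ with convexity numbers $\kappa_1,\kappa_2,\kappa_3$.

The reals $z_\eta$ $(\eta\in\Lambda)$ are pairwise distinct. Indeed, in any condition and for any two indices, we can choose incomparable nodes in the two perfect trees and force the branches through them by shrinking finitely many cells. Hence $\mathfrak c\ge\kappa_4$. Since $|I|^{\aleph_0}=\kappa_4$ in the ground model, equality holds. A circle then has convexity number $\kappa_4$. ∎

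Taking $\kappa_i=\aleph_i$ in Theorem B refutes the conjecture for $n=3$. Taking $\lambda=\aleph_{\omega+1}$ in Theorem A refutes it for all $n\ge4$ in a single model. I do not know whether closed subsets of $\mathbb R^3$ can have infinitely many uncountable convexity numbers.
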